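\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\sep}{\mathtt{s}}
\newcommand{\corr}{\mathtt{c}}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Dimension drop without exact overlaps]{Dimension drop without exact overlaps for infinite self-similar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the versions of the exact overlaps conjecture for ergodic measures and for $L^q$ dimensions are false for countably infinite systems of similarities on the line. In our examples the contraction ratios are summable to every positive power and the limit set has the expected dimension, yet an ergodic measure of finite entropy loses almost all of its dimension under the coding map. The coefficients can be taken to be rational, or every finite subsystem can be made strongly separated. We also show that multiplicative independence of the ratios does not imply Furstenberg's intersection bound for such systems. The corresponding questions for finite systems are not settled here.
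\end{abstract}

\maketitle

\section{Introduction}
A guiding principle in the dimension theory of self-similar sets on the line is that dimension can only be lost for an algebraic reason. Let $\Phi=\{\varphi_i(x)=r_ix+t_i\}_{i\in I}$ be a system of contracting similarities with coding map $\pi$, limit set $K$, similarity dimension $s(\Phi)$ and natural self-similar measure $\nu$. The system has \emph{exact overlaps} if two different finite words define the same map. In their absence, the principle predicts that
\begin{align}
\dimh K&=\min\{1,s(\Phi)\},\label{eq:set}\\
\dimh \pi_*m&=\min\{1,h(m)/\chi(m)\}&&\text{for every ergodic measure }m,\label{eq:erg}\\
D_q(\nu)&=\min\{1,s(\Phi)\}&&\text{for every }q>1.\label{eq:lq}
\end{align}
Here $h$ is the entropy, $\chi$ is the Lyapunov exponent and $D_q$ is the $L^q$ dimension.

For finite systems with exponential separation, these three formulas are due to Hochman \cite{Ho}, Jordan and Rapaport \cite{JR}, and Shmerkin \cite{Sh}, respectively. Baker \cite{Ba} and B\'ar\'any and K\"aenm\"aki \cite{BK} showed that exponential separation is strictly stronger than the absence of exact overlaps. Very recently, Kittle and Kogler \cite{KK} and OpenAI \cite{OA} proved the exact overlaps conjecture: for every finite system without exact overlaps, \eqref{eq:set} holds, and \eqref{eq:erg} holds for Bernoulli measures. This leaves the problem of whether the absence of exact overlaps also suffices for general ergodic measures and for $L^q$ dimensions.

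The problem makes equal sense for countably infinite systems. Their theory was developed by Mauldin and Urba\'nski \cite{MU}, and invariant measures of finite entropy on overlapping infinite systems were studied by Mihailescu and Urba\'nski \cite{MiU}. Formula \eqref{eq:set} passes to infinite systems by approximation with finite subsystems. When the ratios decay quickly, one might expect the same of \eqref{eq:erg} and \eqref{eq:lq}, since finitely many letters then carry nearly all of the entropy. We prove that this is not so.

A related problem concerns intersections. Shmerkin \cite{Sh} and Wu \cite{Wu} proved Furstenberg's bound
\begin{equation}\label{eq:furst}
\dimh\big(A\cap g(B)\big)\leq\max\{0,\dimh A+\dimh B-1\}
\end{equation}
for all invertible affine maps $g$, when $A$ and $B$ are separated homogeneous self-similar sets with multiplicatively independent ratios. Shmerkin and Usuki \cite{SU} extended it to finite non-homogeneous systems with the open set condition, under a Diophantine condition on the logarithms of the ratios. They suggest in \cite[Remark 1.4]{SU} that it should be enough to assume that no non-empty compositions from the two systems have the same ratio. We show that this too fails for infinite systems.

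\subsection{Main results and outline}
Section \ref{sec:prelim} contains the definitions and two separation lemmas. All of our examples are \emph{thin}, meaning that $\sum_ir_i^t<\infty$ for every $t>0$.

The main result is Theorem \ref{thm:main}, proved in Section \ref{sec:main}. For any $0<s<1$ it gives a thin system without exact overlaps, and an ergodic measure $m$, such that $s(\Phi)$ and $h(m)/\chi(m)$ are arbitrarily close to $s$, while $\dimh\pi_*m$ and $D_2(\nu)$ are arbitrarily close to $0$. The coefficients may be rational, in which case every finite subsystem is exponentially separated and satisfies \eqref{eq:set}--\eqref{eq:lq}. If $s<\frac12$, we may instead require every finite subsystem to satisfy the strong separation condition.

In Section \ref{sec:int} we prove Theorem \ref{thm:int}, which disproves \eqref{eq:furst} for the middle-third Cantor set and a thin, strongly separated system whose ratios are multiplicatively independent of $3$. Both constructions use infinitely many maps in an essential way. Section \ref{sec:disc} records what remains open for finite systems.

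\section{Preliminaries}\label{sec:prelim}
Logarithms are natural, and $\#E$ is the cardinality of a set $E$.

\subsection{Infinite systems and their measures}
An \emph{iterated function system (IFS)} is a finite or countable family $\Phi=\{\varphi_i(x)=r_ix+t_i\}_{i\in I}$ of maps of a compact interval into itself, with $r_i>0$ and $\sup_ir_i<1$. For a word $u=i_1\cdots i_n$ we write $\varphi_u=\varphi_{i_1}\circ\cdots\circ\varphi_{i_n}$ and $r(u)=r_{i_1}\cdots r_{i_n}$. The coding map is $\pi(\omega)=\lim_n\varphi_{\omega_1\cdots\omega_n}(0)$ for $\omega\in I^{\N}$, and the limit set is $K=\pi(I^\N)$. The \emph{strong separation condition (SSC)} holds if the sets $\varphi_i(K)$ are pairwise disjoint. It rules out exact overlaps and is inherited by subsystems. For finite systems it is an open condition on the coefficients.

If $\Phi$ is thin, there is a unique $s(\Phi)$ with $\sum_ir_i^{s(\Phi)}=1$. The covers by images of the interval under words of length $n$ show that $\dimh K\leq s(\Phi)$. The \emph{natural measure} $\nu$ is the image under $\pi$ of the Bernoulli measure with weights $r_i^{s(\Phi)}$. For $q>1$ its $L^q$ dimension is
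\[
D_q(\nu)=\liminf_{\delta\to0}\frac{\log\sum_{j\in\Z}\nu\big([j\delta,(j+1)\delta)\big)^q}{(q-1)\log\delta}.
\]
For a shift-invariant probability measure $m$ on $I^\N$, let $h(m)$ be its entropy and let $\chi(m)=-\sum_im([i])\log r_i$. Jensen's inequality gives
\[
h(m)\leq-\sum_im([i])\log m([i])\leq s(\Phi)\chi(m),
\]
so both entropies are finite when $\chi(m)$ is.

\subsection{Two separation lemmas}
The first lemma is a ping-pong argument in the $2$-adic metric. Let $\ord$ denote the $2$-adic valuation on $\Q$. For each integer $j$, the rationals with $\ord=j$ are dense in $\R$.

\begin{lemma}\label{lem:adic}
Suppose that $I\subset\N$, that the coefficients of $\Phi$ are rational, and that $\ord(t_i)=i<\ord(r_i)$ for all $i\in I$. Then $\Phi$ has no exact overlaps.
\end{lemma}
\begin{proof}
If $\ord(x)\geq0$, then $\ord(\varphi_i(x))=i$. Hence $\ord(\varphi_u(0))$ is the first letter of any non-empty word $u$. If $\varphi_u=\varphi_{u'}$, we may therefore cancel equal first letters until one of the words is empty. The other then has ratio $1$, so it is empty too.
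\end{proof}

The second is a standard application of transversality, a method going back to Pollicott and Simon \cite{PS}.

\begin{lemma}\label{lem:generic}
Let $I$ be finite, and fix ratios $r_i\in(0,\frac14]$ with $\sum_ir_i^\alpha\leq1$ for some $\alpha<\frac12$. Then the SSC holds for Lebesgue almost every $(t_i)\in(0,\frac12)^I$.
\end{lemma}
\begin{proof}
All the maps send $[0,1]$ into itself. For $0<\delta<1$, let $W_\delta$ consist of the words $u$ with $r(u)\leq\delta$ which have no proper prefix with this property. Then $\sum_{u\in W_\delta}r(u)^\alpha\leq1$, so $\#W_\delta=O(\delta^{-\alpha})$. If the SSC fails, there are $u,u'\in W_\delta$ with different first letters and $|\varphi_u(0)-\varphi_{u'}(0)|\leq\delta$. If $u$ begins with $i$, then $\varphi_u(0)-\varphi_{u'}(0)$ is an affine function of $t_i$ with slope at least $1-\sum_{n\geq1}4^{-n}=\frac23$. Thus the bad translations have measure $O(\delta^{1-2\alpha})$, which tends to $0$ with $\delta$.
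\end{proof}

\section{Ergodic measures and \texorpdfstring{$L^q$}{Lq} dimensions}\label{sec:main}
This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $0<s<1$ and $\varepsilon>0$. There is a thin IFS $\Phi$ without exact overlaps, with $s(\Phi)<1$ and $|s(\Phi)-s|\leq\varepsilon$, such that:
\begin{enumerate}
\item $\dimh K=s(\Phi)$;
\item there is an ergodic measure $m$ with $\chi(m)<\infty$ and $h(m)/\chi(m)\geq s-\varepsilon$, for which $\pi_*m$ gives full mass to a Borel set of Hausdorff dimension at most $\varepsilon$;
\item $D_q(\nu)\leq\varepsilon q/(q-1)$ for every $q>1$.
\end{enumerate}
The coefficients of $\Phi$ can be chosen to be rational. Alternatively, if $s<\frac12$, then $\Phi$ can be chosen so that every finite subsystem satisfies the SSC.
\end{thm}

\begin{remark}
Without a condition on the tail of the system, a drop in the $L^q$ dimension is easy to produce, by giving very many maps the same tiny ratio and almost the same translation. Thinness excludes this. In our example, the information which is lost is carried by finitely many maps.
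\end{remark}

The construction combines two observations. First, a large box of monomials in $\theta_1,\ldots,\theta_M$ is almost invariant under multiplication by each $\theta_a$. If the ratios along a word run through such a box and the translations are the $\theta_a$, then many words have the same sum. This creates exact overlaps, which we remove by perturbing the ratios. Second, the errors so produced can be treated as a new list of numbers $\theta_a$ at a larger scale, and the cost of repeating the first step for them is summable. Successive perturbations of exact overlaps also underlie the examples in \cite{Ba,BK}.

\subsection{Scales and patterns}
Fix $0<\eta<s$ with $3\eta\leq\varepsilon$ and $s+\eta<1$. If $s<\frac12$, assume also that $s+\eta<\frac12$. Fix an integer $M\geq e^{16/\eta}$ and put
\[
M_0=M,\qquad M_{k+1}=M_k^{M_k},\qquad R_0=M^{-1/s},\qquad L_0=1.
\]
Given $R_k$, choose a positive integer $g_k$ and then a positive integer $G_k$ so large that, with $\kappa_k=R_k^{g_k}$,
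\begin{equation}\label{eq:gG}
(M_{k+1}+1)(4\kappa_k)^{s/(k+1)}\leq2^{-k-2},\qquad 1+\frac{2g_k}{G_k}\leq(1+\eta)^{2^{-k-1}}.
\end{equation}
Then set
\[
\lambda_k=\kappa_kR_k^{G_k},\qquad R_{k+1}=\kappa_k\lambda_k^{M_{k+1}},\qquad L_{k+1}=M_{k+1}G_kL_k.
\]
The quotient $\log R_{k+1}/\log R_k=M_{k+1}(G_k+g_k)+g_k$ lies between $M_{k+1}G_k$ and $M_{k+1}G_k(1+2g_k/G_k)$. Therefore
\begin{equation}\label{eq:R}
R_0^{(1+\eta)L_k}\leq R_k\leq R_0^{L_k}.
\end{equation}

The alphabet $I$ has two kinds of letters. Generation $0$ consists of the \emph{digits} $1,\ldots,M$, which have a common ratio $\rho_0$ and translations $t_1,\ldots,t_M$. Generation $k+1$ consists of the \emph{separators} $\sep_{k,n}$, where $0\leq n\leq M_{k+1}$. The coefficients will be chosen in Subsection \ref{subsec:choice}.

A \emph{pattern} is a finite word in the separators and an extra symbol $*$, which we call a \emph{hole}. Its ratio is computed by giving each hole the ratio $\rho_0$. Define $U_0=*$ and
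\[
U_{k+1}=\sep_{k,0}\,U_k^{G_k}\,\sep_{k,1}\,U_k^{G_k}\cdots\sep_{k,M_{k+1}-1}\,U_k^{G_k}\,\sep_{k,M_{k+1}},
\]
where the power denotes repetition. Then $U_k$ has $L_k$ holes. Let $\rho_k=r(U_k)$, and let $w_{k,n}$ be the ratio of the prefix of $U_{k+1}$ which ends with $\sep_{k,n}$. Thus $w_{k,M_{k+1}}=\rho_{k+1}$ and
\begin{equation}\label{eq:sepratio}
r(\sep_{k,0})=w_{k,0},\qquad r(\sep_{k,n})=\frac{w_{k,n}}{w_{k,n-1}\rho_k^{G_k}}\quad(1\leq n\leq M_{k+1}).
\end{equation}

Put $t_0=0$. For a pattern $U$ with $L$ holes and $x\in\{0,\ldots,M\}^L$, let
\[
b_U(x)=\sum_{j=1}^Lr(U^{(j)})\,t_{x_j},
\]
where $U^{(j)}$ is the part of $U$ before the $j$th hole. If no $x_j$ is $0$, then writing $x$ into the holes gives a word $U(x)$, called a \emph{filling} of $U$. It satisfies
\begin{equation}\label{eq:filling}
\varphi_{U(x)}(y)=r(U)y+b_U(x)+e_U,
\end{equation}
where $e_U$ does not depend on $x$. We abbreviate $b_k=b_{U_k}$ and $\beta_k=b_{U_k^{G_k}}$.

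\subsection{The counting estimate}
Consider the box $B_k=\{0,\ldots,M_k-1\}^{M_k}$. The map $n(\mathbf i)=\sum_{a=1}^{M_k}i_aM_k^{a-1}$ is a bijection from $B_k$ onto $\{0,\ldots,M_{k+1}-1\}$. Starting from $\theta_{0,a}=t_a$, define numbers $\theta_{k,a}$, $1\leq a\leq M_k$, recursively by
\begin{equation}\label{eq:theta}
v_{k,n(\mathbf i)}=\kappa_k\theta_k^{\mathbf i},\qquad\theta_{k+1,n+1}=w_{k,n}-v_{k,n}\quad(0\leq n<M_{k+1}),
\end{equation}
where $\theta_k^{\mathbf i}=\prod_a\theta_{k,a}^{i_a}$. So $\theta_{k+1,n+1}$ is the error made when $w_{k,n}$ is replaced by the monomial $v_{k,n}$.

Split $x\in\{0,\ldots,M\}^{L_{k+1}}$ into consecutive pieces $x^n$, $0\leq n<M_{k+1}$, of length $G_kL_k$. Split each $x^n$ into pieces $x^{n,j}$, $0\leq j<G_k$, of length $L_k$. Then
\begin{equation}\label{eq:split}
b_{k+1}(x)=\sum_nw_{k,n}\beta_k(x^n),\qquad\beta_k(x^n)=\sum_j\rho_k^j\,b_k(x^{n,j}).
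\end{equation}
Let $y_0=0$, and let $z_{0,a}(x)$ be $1$ if $x=a$ and $0$ otherwise. For $k\geq0$ put
\[
y_{k+1}(x)=\sum_nv_{k,n}\beta_k(x^n),\qquad z_{k+1,n+1}(x)=\beta_k(x^n).
\]
By \eqref{eq:theta} and \eqref{eq:split}, for every $k\geq0$ we have
\begin{equation}\label{eq:decomp}
b_k(x)=y_k(x)+\sum_{a=1}^{M_k}\theta_{k,a}z_{k,a}(x).
\end{equation}

The next proposition is the heart of the proof. It holds for any coefficients, and the constant in it does not depend on $M$. We use the fact that a sum of many values of a single linear form in the digits takes few values, which also plays a central role in \cite{KK}.

\begin{prop}\label{prop:count}
The set $Y_k$ of values of $y_k$ on $\{0,\ldots,M\}^{L_k}$ satisfies $\#Y_k\leq e^{4L_k}$.
\end{prop}
\begin{proof}
Let $\mathbf e_a$ be the standard basis vectors of $\Z^{M_k}$, and let $B_k^+=\bigcup_a(B_k+\mathbf e_a)$. Each of the $M_k$ translates has $M_k^{M_k-1}$ points outside $B_k$, so $\#B_k^+\leq2M_{k+1}$. Substitute \eqref{eq:split} and \eqref{eq:decomp} into the definition of $y_{k+1}$, and collect equal monomials. This gives
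\begin{equation}\label{eq:collect}
y_{k+1}(x)=\sum_{n,j}v_{k,n}\rho_k^j\,y_k(x^{n,j})+\kappa_k\sum_{\mathbf i\in B_k^+}\sum_j\theta_k^{\mathbf i}\rho_k^j\,S_{\mathbf i,j}(x),
\end{equation}
where
\[
S_{\mathbf i,j}(x)=\sum_{a\colon\mathbf i-\mathbf e_a\in B_k}z_{k,a}\big(x^{n(\mathbf i-\mathbf e_a),j}\big).
\]
There are $M_{k+1}G_k$ pairs $(n,j)$ and at most $2M_{k+1}G_k$ pairs $(\mathbf i,j)$.

Suppose that $k=0$. The first sum in \eqref{eq:collect} vanishes. The $S_{\mathbf i,j}(x)$ form an array of at most $2L_1$ non-negative integers. Their total is the number of non-zero entries of $x$, which is at most $L_1$. Hence $\#Y_1\leq\binom{3L_1}{L_1}\leq8^{L_1}$.

Suppose that $k\geq1$. Each $S_{\mathbf i,j}(x)$ is a sum of at most $M_k$ values of the single function $\beta_{k-1}$, whose pattern has $L_k/M_k$ holes. Such a sum is determined once we know, for each hole and each of the $M$ digits, how many of the summands have that digit in that hole. So it takes at most $(M_k+1)^{ML_k/M_k}$ values. By \eqref{eq:collect},
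\[
\frac{\log\#Y_{k+1}}{L_{k+1}}\leq\frac{\log\#Y_k}{L_k}+\frac{2M\log(M_k+1)}{M_k}.
\]
For $k\geq1$ we have $\log(M_k+1)\leq M_k^{1/2}$ and $M_k\geq M^{4k}$. The last terms therefore add up to at most $2M/(M^2-1)<1$. Since $\log8+1<4$, the claim follows.
\end{proof}

\subsection{Choosing the coefficients}\label{subsec:choice}
We now make the error term in \eqref{eq:decomp} small. Let $(\mathrm A_k)$ be the condition that the translations of generation $k$ lie in $(0,\frac12)$, that the $\theta_{k,a}$ are positive, and that
\[
\Big|\log\frac{\rho_k}{R_k}\Big|<\frac1{4G_k},\qquad\big|\log\theta_{k,a}-M_k^{a-1}\log\lambda_k\big|<\frac1{4M_k^2}\quad(1\leq a\leq M_k).
\]
This is an open condition on the coefficients of generations $0,\ldots,k$. Since $\lambda_k\leq R_k^2$ and $R_k\leq\frac18$, it implies
\begin{equation}\label{eq:small}
\sum_a\theta_{k,a}\leq2\lambda_k\leq\frac{R_k}4\leq\rho_k.
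\end{equation}

Condition $(\mathrm A_0)$ restricts each of $\rho_0,t_1,\ldots,t_M$ to a non-empty open interval. Suppose that generations $0,\ldots,k$ have been chosen and satisfy $(\mathrm A_0),\ldots,(\mathrm A_k)$. By \eqref{eq:theta}, condition $(\mathrm A_{k+1})$ then restricts each new translation and each $w_{k,n}$, $0\leq n\leq M_{k+1}$, to a non-empty open interval of positive numbers. These intervals depend only on the earlier generations. Any positive values of the $w_{k,n}$ are realised by the ratios \eqref{eq:sepratio}. Hence the construction can always be continued.

\begin{lemma}\label{lem:size}
If $(\mathrm A_k)$ and $(\mathrm A_{k+1})$ hold, then $r(\sep_{k,n})\leq4\kappa_k\leq\frac14$ for all $n$. If $(\mathrm A_k)$ holds for every $k$, then $\Phi$ is a thin IFS on $[0,1]$ with ratios at most $\frac14$, and $|s(\Phi)-s|\leq\eta$.
\end{lemma}
\begin{proof}
By $(\mathrm A_k)$, the number $v_{k,n}$ is within a factor $e^{1/4}$ of $\kappa_k\lambda_k^n$. By \eqref{eq:small},
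\[
0<\theta_{k+1,n+1}\leq R_{k+1}/4\leq\kappa_k\lambda_k^n/4.
\]
So $w_{k,n}$ is within a factor $e^{1/2}$ of $\kappa_k\lambda_k^n$ for $n<M_{k+1}$. The same holds for $n=M_{k+1}$ by $(\mathrm A_{k+1})$. Moreover, $\rho_k^{G_k}$ is within a factor $e^{1/4}$ of $R_k^{G_k}$. Now \eqref{eq:sepratio} gives $r(\sep_{k,n})\leq e^{5/4}\kappa_k\leq4\kappa_k$, and $4\kappa_k\leq\frac14$ by \eqref{eq:gG}.

Assume that all the conditions hold. We also have $\rho_0\leq e^{1/4}/M\leq\frac14$, so every map sends $[0,1]$ into itself. By \eqref{eq:gG}, generation $k+1$ contributes at most $2^{-k-2}$ to $\sum_ir_i^t$ whenever $t\geq s/(k+1)$. Thus $\Phi$ is thin, and the separators contribute at most $\frac12$ when $t\geq s$. Finally, $M^\eta\geq e^{16}$ gives $M\rho_0^{s+\eta}\leq\frac12$ and $M\rho_0^{s-\eta}\geq1$.
\end{proof}

\begin{lemma}\label{lem:choice}
The coefficients can be chosen so that every $(\mathrm A_k)$ holds, they are rational, and $\Phi$ has no exact overlaps. If $s<\frac12$, they can also be chosen so that every $(\mathrm A_k)$ holds and every finite subsystem satisfies the SSC.
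\end{lemma}
\begin{proof}
Number the letters $1,2,3,\ldots$ generation by generation. Choose rationals satisfying $(\mathrm A_0)$ with $\ord(t_a)=a$ and $\ord(\rho_0)>M$. Given generations $0,\ldots,k$, let $J$ be the largest number of a letter of generation $k+1$, and put $E=J+1+G_k\ord(\rho_k)$. In the intervals allowed by $(\mathrm A_{k+1})$, choose rationals $w_{k,n}$ with $\ord(w_{k,n})=(n+1)E$, and rational translations with $\ord(t_i)=i$. By \eqref{eq:sepratio}, each new ratio has valuation greater than $J$. Lemma \ref{lem:adic} now gives the first claim.

For the second claim, let $\mathcal O_k$ be the set of coefficients of generations $0,\ldots,k$ which satisfy $(\mathrm A_0),\ldots,(\mathrm A_k)$. It is a non-empty open subset of a Euclidean space, whose coordinates are $\rho_0$, the ratios of the separators and all the translations. The natural projection maps $\mathcal O_{k+1}$ onto $\mathcal O_k$. Every point of $\mathcal O_k$ extends to a system as in Lemma \ref{lem:size}, so its ratios satisfy the assumptions of Lemma \ref{lem:generic} with $\alpha=s+\eta$. Hence the SSC holds on an open dense subset $\mathcal O_k'$ of $\mathcal O_k$.

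Inductively choose closed balls $Q_k\subset\mathcal O_k'$ of positive radius such that $Q_{k+1}$ projects into the interior of $Q_k$. By compactness, there is a choice of all the coefficients which projects into $Q_k$ for every $k$. Each finite subsystem is contained in generations $0,\ldots,k$ for some $k$, so it satisfies the SSC.
\end{proof}

From now on $\Phi$ is either of the systems given by Lemma \ref{lem:choice}.

\begin{lemma}\label{lem:cover}
Let $V$ be a suffix of $U_k$. The union of the intervals $\varphi_{V(x)}([0,1])$ over all fillings $V(x)$ can be covered by at most $e^{4L_k}$ intervals of length $2r(V)$.
\end{lemma}
\begin{proof}
The ratios are at most $\frac14$ and the translations lie in $[0,\frac12)$, so $0\leq b_U\leq1$ for every pattern $U$. In particular $0\leq z_{k,a}\leq1$. By \eqref{eq:decomp} and \eqref{eq:small}, all values of $b_k$ lie in $Y_k+[0,\rho_k]$.

Write $U_k=V'V$, and let $\tilde x$ be $x$ preceded by a $0$ for each hole of $V'$. Then $b_V(x)=b_k(\tilde x)/r(V')$ and $\rho_k/r(V')=r(V)$. By \eqref{eq:filling},
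\[
\varphi_{V(x)}([0,1])\subset e_V+r(V')^{-1}Y_k+[0,2r(V)],
\]
and we apply Proposition \ref{prop:count}.
\end{proof}

\subsection{The measure}
We turn the patterns into a measure-preserving transformation by cutting and stacking. Tower $0$ is a single interval labelled $*$. Given tower $k$, whose levels spell $U_k$ from bottom to top, cut it into $M_{k+1}G_k$ columns of equal width. Stack these, together with one new level for each separator of generation $k+1$, so that the levels spell $U_{k+1}$. The width of tower $k$ is proportional to $1/L_k$. Its height is at most $\log(1/\rho_k)/\log4$, which is $O(L_k)$ by \eqref{eq:R}. So the union $\Omega$ of the towers has finite Lebesgue measure, which we normalise to be $1$. Let $f>0$ be the measure of the set labelled $*$. Each level of tower $k$ then has measure $f/L_k$.

The map $T$ which moves each point up one level is a rank-one transformation of $\Omega$, and is therefore ergodic; see \cite{Fe}. Its product with the uniform Bernoulli shift on $\{1,\ldots,M\}^\N$ is also ergodic, because the latter is mixing. For $(\xi,\zeta)\in\Omega\times\{1,\ldots,M\}^\N$, let $\omega_j$ be the label of $T^{j-1}\xi$ if this label is a separator, and let $\omega_j=\zeta_j$ if it is $*$. The distribution $m$ of $\omega=(\omega_j)_{j\geq1}$ is a shift-invariant ergodic measure on $I^\N$.

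\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:size} and \ref{lem:choice}, it remains to verify (1)--(3).

(1) The limit set of a finite system $\Phi'$ without exact overlaps has dimension $\min\{1,s(\Phi')\}$ by \cite[Corollary 1.2]{KK}. The similarity dimensions of the finite subsystems of $\Phi$ have supremum $s(\Phi)<1$. Hence $\dimh K\geq s(\Phi)$, and the opposite inequality always holds.

(2) Given $\xi$, the digits in $\omega$ are independent and uniform. The expected number of digits among $\omega_1,\ldots,\omega_n$ is $nf$. Conditioning does not increase entropy, so $h(m)\geq f\log M$. Integrating over tower $k$ and using monotone convergence, $(\mathrm A_k)$ and \eqref{eq:R}, we get
\[
\chi(m)=\lim_{k\to\infty}\frac f{L_k}\log\frac1{\rho_k}\leq\frac{(1+\eta)f\log M}s.
\]
Thus $h(m)/\chi(m)\geq s/(1+\eta)\geq s-\varepsilon$.

With probability at least $f/2$, the point $\xi$ lies in one of the lowest $\lceil L_k/2\rceil$ levels of tower $k$ that are labelled $*$. In that case $\omega$ begins with a filling of the corresponding suffix $V$ of $U_k$. There are at most $L_k$ such suffixes. Each has at least $L_k/2$ holes, so $r(V)\leq\rho_0^{L_k/2}\leq M^{-L_k/4}$. By Lemma \ref{lem:cover}, there is a union $E_k$ of at most $L_ke^{4L_k}$ intervals of length at most $2M^{-L_k/4}$ with $\pi_*m(E_k)\geq f/2$.

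Let $E=\limsup_kE_k$, so that $\pi_*m(E)\geq f/2$. For $t>16/\log M$ we have
\[
\sum_kL_ke^{4L_k}\big(2M^{-L_k/4}\big)^t<\infty.
\]
Hence $\dimh E\leq16/\log M\leq\eta$. The countable union $E'=\bigcup_u\varphi_u(E)$ over all finite words has the same dimension. By ergodicity, $m$-almost every $\omega$ has a shift in $\pi^{-1}(E)$, and then $\pi(\omega)\in E'$. Therefore $\pi_*m(E')=1$.

(3) The pattern $U_k$ has $M^{L_k}$ fillings, and by \eqref{eq:R},
\[
M^{L_k}=R_0^{-sL_k}\geq R_k^{-s/(1+\eta)}\geq R_k^{-(s-\eta)}.
\]
Their cylinders are disjoint, and each has Bernoulli measure $\rho_k^{s(\Phi)}\geq e^{-1}R_k^{s+\eta}$. So the union of the intervals $\varphi_{U_k(x)}([0,1])$ has $\nu$-measure at least $e^{-1}R_k^{2\eta}$. By Lemma \ref{lem:cover}, it is covered by at most $e^{4L_k}\leq M^{\eta L_k}\leq R_k^{-\eta}$ intervals of length $2\rho_k$. Consequently some interval $[j\rho_k,(j+1)\rho_k)$ has measure at least $c\rho_k^{3\eta}$, where $c>0$ is absolute. Taking $\delta=\rho_k$ in the definition of $D_q$ gives $D_q(\nu)\leq3\eta q/(q-1)\leq\varepsilon q/(q-1)$.
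\end{proof}

\section{Intersections with the middle-third Cantor set}\label{sec:int}
Let $A=\{\sum_{j\geq1}x_j3^{-j}\colon x_j\in\{0,2\}\}$ and $\alpha=\dimh A=\log2/\log3$. A family of positive numbers is \emph{multiplicatively independent} if their logarithms are linearly independent over $\Q$.

\begin{thm}\label{thm:int}
For every $\varepsilon>0$ there is a thin IFS $\Psi$ satisfying the SSC, with limit set $B$, such that:
\begin{enumerate}
\item the number $3$ and the distinct ratios of $\Psi$ are multiplicatively independent;
\item $\dimh B\leq\alpha+\varepsilon$;
\item $\dimh(A\cap(B-\tau))\geq\alpha-\varepsilon$ for some $\tau\in\R$.
\end{enumerate}
In particular, \eqref{eq:furst} fails when $2\varepsilon<1-\alpha$.
\end{thm}

The idea is to give consecutive blocks of ternary digits the weights $3^{-iP}+3^{-Q}$ in place of $3^{-iP}$. This destroys every multiplicative relation. The resulting error depends only on the sum of the blocks, so one rarely used letter can cancel it.

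\begin{proof}
The notation in this proof is independent of Section \ref{sec:main}. Let $n$ be a large integer, put $N_0=n^2$, and define
\[
d_k=2^kn,\quad M_k=d_k^2,\quad P_k=N_k+d_k,\quad Q_k=(M_k+1)P_k,\quad N_{k+1}=(M_k+d_k)P_k.
\]
By induction, $N_k\geq d_k^2$.

\emph{The ratios.} Set $w_{k,0}=1$ and
\[
w_{k,i}=3^{-iP_k}+3^{-Q_k}=3^{-Q_k}\big(3^{Q_k-iP_k}+1\big)\qquad(1\leq i<M_k).
\]
The exponents $Q_k-iP_k$ lie in $[2P_k,M_kP_k]$ and $M_kP_k<P_{k+1}$, so they are distinct for distinct pairs $(k,i)$. By Zsigmondy's theorem \cite{Zs}, for each $\ell\geq2$ some prime divides $3^{2\ell}-1$ and no $3^j-1$ with $1\leq j<2\ell$. This prime divides $3^\ell+1$ and no $3^j+1$ with $1\leq j<\ell$. Hence $3$ and the numbers $w_{k,i}$, $1\leq i<M_k$, are multiplicatively independent. Avoiding a countable set at each step, choose
\[
\rho_k\in\big(\tfrac12 3^{-N_k},\,3^{-N_k}\big),\qquad w_{k,M_k}\in\big(3^{-M_kP_k},\,2\cdot3^{-M_kP_k}\big)
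\]
so that the enlarged family is still multiplicatively independent. Put
\[
c_{k,i}=\frac{w_{k,i}}{w_{k,i-1}\rho_k}\leq4\cdot3^{-d_k}\quad(1\leq i\leq M_k),\qquad c_k=\frac{\rho_{k+1}}{w_{k,M_k}}\leq3^{-d_kP_k}.
\]
The ratios of $\Psi$ will be $\rho_0,c_{0,1},\ldots,c_{0,M_0},c_0,c_{1,1},\ldots$. Their logarithms are obtained from those of $\rho_0,w_{0,1},\ldots,w_{0,M_0},\rho_1,w_{1,1},\ldots$ by a triangular integer substitution with ones on the diagonal. This proves (1).

\emph{The maps.} For a string $x=(x_j)_{j\in F}\in\{0,2\}^F$ with $F\subset\N$, write $a(x)=\sum_{j\in F}x_j3^{-j}$. Let $F_0=\{1,\ldots,N_0\}$ and $H_k=3^{-N_k}\Z\cap[0,M_k)$. The system $\Psi$ acts on $[-1,1]$ and consists of:
\begin{itemize}
\item the maps $y\mapsto\rho_0y+a(x)$ for $x\in\{0,2\}^{F_0}$;
\item a map with ratio $c_{k,i}$, denoted by the letter $\sep_{k,i}$, for $k\geq0$ and $1\leq i\leq M_k$;
\item the maps $y\mapsto c_ky+p_k-3^{-Q_k}h/w_{k,M_k}$, denoted by the letters $\corr_{k,h}$, for $k\geq0$ and $h\in H_k$.
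\end{itemize}
We still have to choose the numbers $p_k$ and the translations of the $\sep_{k,i}$.

The images of $[-1,1]$ under the maps of the first kind are disjoint and lie in $(-\frac12,1]$, since the points $a(x)$ are at least $2\cdot3^{-N_0}$ apart. Next, $3^{-Q_k}/w_{k,M_k}$ lies between $\frac123^{-P_k}$ and $3^{-P_k}$. So, for fixed $k$, the translations of the $\corr_{k,h}$ are at least $\frac123^{-2P_k}>2c_k$ apart. Their images are therefore disjoint, and they lie in one interval of length at most $3M_k3^{-d_k}$. The images under the $\sep_{k,i}$ have total length at most $8M_k3^{-d_k}$. As $\sum_k11M_k3^{-d_k}<\frac12$ for large $n$, we can choose the remaining translations so that all these intervals are disjoint subsets of $[-1,-\frac12]$. Then $\Psi$ satisfies the SSC.

For $t>0$, the sum of the $t$th powers of the ratios is at most
\[
3^{(\alpha-t)N_0}+\sum_{k\geq0}M_k\Big(4^t\,3^{-td_k}+3^{(1-td_k)P_k}\Big).
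\]
This is finite for every $t>0$, so $\Psi$ is thin. For $t=\alpha+\varepsilon$ it tends to $0$ as $n\to\infty$. Hence $s(\Psi)\leq\alpha+\varepsilon$ for large $n$, which proves (2).

\emph{The common subset.} Define
\[
F_{k+1}=\bigcup_{i=0}^{M_k-1}(F_k+iP_k)\subset\{1,\ldots,N_{k+1}\}.
\]
For $x\in\{0,2\}^{F_k}$ we construct a word $u_k(x)$ which defines the map
\begin{equation}\label{eq:word}
y\mapsto\rho_ky+a(x)+\tau_k,
\end{equation}
where $\tau_k$ does not depend on $x$. For $k=0$ we take a single letter of the first kind. Given $x\in\{0,2\}^{F_{k+1}}$, define $x^i\in\{0,2\}^{F_k}$ by $x^i_j=x_{j+iP_k}$, let $h=\sum_{i=1}^{M_k-1}a(x^i)\in H_k$, and set
\[
u_{k+1}(x)=u_k(x^0)\,\sep_{k,1}\,u_k(x^1)\,\sep_{k,2}\cdots u_k(x^{M_k-1})\,\sep_{k,M_k}\,\corr_{k,h}.
\]
The prefix ending with $\sep_{k,i}$ has ratio $w_{k,i}$, and the whole word has ratio $\rho_{k+1}$. Up to a constant independent of $x$, its translation is
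\[
\sum_{i=0}^{M_k-1}w_{k,i}\,a(x^i)-3^{-Q_k}h=\sum_{i=0}^{M_k-1}3^{-iP_k}a(x^i)=a(x).
\]
This completes the induction.

Let $F=\bigcup_kF_k$ and $x\in\{0,2\}^F$. Each word $u_k(x|_{F_k})$ is a prefix of the next, so together they code a point of $B$. Taking $x=0$ in \eqref{eq:word} shows that $\tau=\lim_k\tau_k$ exists, and for general $x$ the coded point is $a(x)+\tau$. Thus
\[
A_F\coloneqq\{a(x)\colon x\in\{0,2\}^F\}\subset A\cap(B-\tau).
\]

We claim that at most $\delta_kN$ elements of $\{1,\ldots,N\}$ are missing from $F_k$ whenever $N\leq N_k$, where $\delta_k=\sum_{j<k}2/d_j$. This is clear for $k=0$. Assume it for $k$, and let $N\leq N_{k+1}$. The blocks $\{1,\ldots,N_k\}+iP_k$, $0\leq i<M_k$, contain at most $\delta_kN$ missing elements up to $N$. Each gap of length $d_k$ follows a complete block, so these gaps contribute at most $d_kN/N_k\leq N/d_k$. The last $d_kP_k$ positions are reached only if $N\geq M_kP_k$, so they also contribute at most $N/d_k$. This proves the claim.

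It follows that $\#(F\cap\{1,\ldots,N\})\geq(1-4/n)N$ for every $N$. Choosing the digits in $F$ independently and uniformly gives a probability measure on $A_F$ for which each interval of length $3^{-N}$ has mass at most $2\cdot2^{-(1-4/n)N}$. By the mass distribution principle, $\dimh A_F\geq(1-4/n)\alpha$. This gives (3) for large $n$.
\end{proof}

\section{Discussion}\label{sec:disc}
For thin infinite systems, Theorem \ref{thm:main} separates the exact overlaps conjecture for sets, which is true, from its forms for ergodic measures and $L^q$ dimensions, which are false. Neither exponential separation nor strong separation of every finite subsystem restores the latter two. Similarly, Theorem \ref{thm:int} shows that the non-resonance condition suggested in \cite{SU} is not sufficient once infinitely many maps are allowed.

These examples do not decide the case of finitely many maps. Each stage of the two constructions needs a growing number of ratios with very precisely prescribed values, and we obtain them by introducing new maps. In a finite system they would all have to lie in one finitely generated multiplicative group, and we do not know whether this is a real obstruction.

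\begin{quest}
Do \eqref{eq:erg} and \eqref{eq:lq} hold for every finite IFS on the line without exact overlaps? Does \eqref{eq:furst} hold for all finite systems satisfying the open set condition and the non-resonance condition of \cite[Remark 1.4]{SU}?
\end{quest}

\end{document}
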